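\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcY}{\mathcal{Y}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\spa}{span}

\title[The positivity set]{A necessary and sufficient criterion for positivity of transition densities}
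\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study stochastic differential equations on $\RR^d$ with polynomial drift and additive noise. Herzog and Mattingly proved that if a certain cone of constant vector fields is $d$-dimensional, then the transition density is positive, at some small times, in the directions of that cone. Under a weaker hypothesis we find the positivity set exactly: $p_t(x,z)>0$ if and only if $x$ can be joined to $z$ in time $t$ by a path whose velocity stays in the interior of an explicit convex set. The path also gives a lower bound on the density. Under H\"ormander's condition alone, the positivity set is the interior of the support for all but countably many $t$, and exceptional times can occur. Finally, a rank condition on the leading part of the drift, with no restriction on parity, gives positivity far out in an open cone. For odd or conservative leading parts it gives a global lower bound with optimal exponents.
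\end{abstract}

\maketitle

\section{Introduction}

Our aim is to determine where the density of a degenerate diffusion with polynomial drift and additive noise is positive, and to bound it from below there. We start from the criterion of Herzog and Mattingly \cite{HM}. They build a convex cone $\mcC$ out of brackets of top order, with odd orders contributing lines and even orders half-lines. If $\mcC$ is $d$-dimensional and $z-x$ points into its interior, they obtain $p_t(x,z)>0$ for some arbitrarily small $t$. To reach every $t$, they need an equilibrium of the control system between $x$ and $z$.

Glatt-Holtz, Herzog and Mattingly \cite{GHM} carried the method to infinite dimensions and obtained positivity at every time when two-sided directions fill the space. Other ways of generating directions are due to Agrachev \cite{Ag} and to Beauchard and Pozzoli \cite{BP}. These results are qualitative, and they do not identify the positivity set when it is a proper subset. The criterion of Ben Arous and L\'eandre \cite{BAL} is necessary and sufficient, but it asks for a control that hits the target exactly and has an invertible covariance matrix.

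We improve the main theorem of \cite{HM} in three ways. First, under a weaker hypothesis, we characterize all triples $(t,x,z)$ with $p_t(x,z)>0$ by an open differential inclusion, and we prove a lower bound. Neither equilibria nor covariance matrices appear. Second, we drop the dimension hypothesis and characterize positivity, under H\"ormander's condition alone, in terms of supports. Third, we settle whether parity can be ignored. For uniqueness of the invariant measure it cannot be ignored in the construction of \cite{HM}, but it can if only the leading part of the drift is used. One consequence is the bound
\[
p_t(x,z)\ge \exp\big(-C(t+t^{-3}+|x|^3+|z|^3)\big)
\]
for every quadratic drift whose leading part conserves energy and volume and has no proper invariant subspace containing the noise. The power $t^{-3}$ is attained.

Lower bounds were known for Lipschitz chains \cite{DM}, for integrals of powers of Brownian motion \cite{CMP}, and, on compact sets over long times, for small random perturbations of conservative systems \cite{EHL}. The small-time behavior of our class of equations near the starting point is studied in \cite{FH}. We know of no earlier quantitative bound under the hypothesis of \cite{HM}.

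Several of our tools are borrowed. Translating the drift and taking convex combinations is the method of Jurdjevic and Kupka \cite{JK} and of Agrachev and Sarychev \cite{AS}. We apply it point by point, with feedback, as is done for triangular systems \cite{KP}, and we keep track of its cost. Brouwer's theorem is used to pass from approximate to exact control in \cite{GHM, KP}. Averaging a Girsanov shift over a $d$-parameter family of controls goes back to \cite{BAL}, and our chaining argument is modeled on Harnack chains, as in \cite{CMP}.

Section \ref{sec:main} states the results. Section \ref{sec:ex} gives applications and the examples showing sharpness. The proofs are in Section \ref{sec:proofs}, except for one probabilistic lemma, which is proved in the Appendix.

\section{Notation, Terminology and Main Results}\label{sec:main}

Consider the equation
\begin{equation}\label{sde}
dx_t=X_0(x_t)\,dt+\sigma\,dW_t
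\end{equation}
on $\RR^d$, where $X_0$ is a polynomial vector field, $\sigma$ is a constant matrix with columns $X_1,\dots,X_r$, and $W$ is a standard Brownian motion in $\RR^r$. We identify vectors with constant vector fields, so that $\ad^j v(Y)=\partial_v^jY$. Write $B_\rho(y)$ for an open ball and $B_\rho=B_\rho(0)$. Let $\tau_n$ be the exit time from $B_n$ and $\tau_\infty$ the explosion time. For $0<n\le\infty$ put
\[
P^n_t(x,A)=\PP_x\{x_t\in A,\ t<\tau_n\}.
\]
We omit the index $n=\infty$, and we write $S_t(x)$ for the support of $P_t(x,\cdot)$.

Let $\mcL$ be the smallest Lie algebra of vector fields that contains $X_1,\dots,X_r$ and is stable under $[X_0,\cdot\,]$. H\"ormander's condition is
\begin{equation}\tag{H}
\mcL(y)=\RR^d\quad\text{for every }y\in\RR^d.
\end{equation}
Under (H), $P_t^n(x,\cdot)$ has a density $p_t^n(x,z)$ that is smooth on $(0,\infty)\times B_n\times B_n$; see \cite{Hor, IK}. It is nondecreasing in $n$.

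We recall the cone $\mcC$ of \cite{HM}. The fields $X_1,\dots,X_r$ are called two-sided. Let $v$ be a constant two-sided field, and let $Y$ be either $X_0$ or a sum of two-sided and one-sided fields already found. If $\ad^nv(Y)$, $n\ge1$, is the last nonzero iterated bracket, it is called two-sided for odd $n$ and one-sided for even $n$. Linear combinations of two-sided fields are two-sided, and nonnegative combinations of one-sided fields are one-sided. Then $\mcC$ is the convex cone generated by the constant fields of either kind. (Thus we take the relative degree $n$ to be the degree of $\lambda\mapsto Y(\cdot+\lambda v)$, which is how the proofs in \cite{HM} use it.)

Our construction makes no reference to parity. Given a subspace $V\subset\RR^d$, call $\ell\in V^\perp$ an \emph{obstruction} for $V$ if the polynomial $\ell\cdot X_0$ is bounded below on some coset $y+V$. Set
\begin{align*}
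K_V&=\{c\in\RR^d:\ \ell\cdot c\ge0\text{ for every obstruction $\ell$ for $V$}\},\\
F_V^L(y)&=\conv\{X_0(y+v)+e:\ v,e\in V,\ |v|,|e|\le L\}.
\end{align*}
Let $E_0=\spa\{X_1,\dots,X_r\}$, and let $E_{k+1}=K_{E_k}\cap(-K_{E_k})$ be the orthogonal complement of the obstructions for $E_k$. These subspaces increase, so they are constant from $k=d$ on. Write $E=E_d$, $K=K_E$, $F^L=F_E^L$, and
\begin{equation}
F(y)=\bigcup_{L}F^L(y)=E+\conv X_0(y+E).
\end{equation}
Note that $K\cap(-K)=E$. Our spanning condition is
\begin{equation}\tag{S}
E+\spa\{\ad^jv(X_0)(y):\ v\in E,\ j\ge1\}=\RR^d\quad\text{for every }y\in\RR^d.
\end{equation}
The brackets in (S) need not be constant or of top order. By Taylor's formula, (S) says exactly that every $F(y)$ has nonempty interior.

A continuous, piecewise $C^1$ path $\gamma:[0,t]\to\RR^d$ is \emph{strict} if
\[
\dot\gamma(s)\in\inte F(\gamma(s))\quad\text{for all }s\in[0,t],
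\]
where both one-sided derivatives are included at corners. It is \emph{$L$-strict} if it is $C^2$ and, for all $s$,
\[
|\gamma(s)|\le L,\qquad |\ddot\gamma(s)|\le L,\qquad \overline{B}_{1/L}(\dot\gamma(s))\subset F^L(\gamma(s)).
\]
The letter $\kappa$ denotes a constant that depends only on $X_0$ and $\sigma$ and may change from line to line.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(a)]
\item Assume \emph{(S)}. Then \emph{(H)} holds, and for all $t>0$ and $x,z\in\RR^d$ the following are equivalent:
\begin{enumerate}[(i)]
\item $p_t(x,z)>0$;
\item $p^n_t(x,z)>0$ for all large $n$;
\item a strict path joins $x$ to $z$ in time $t$.
\end{enumerate}
\item Assume only \emph{(H)}. If $L\ge\max(2,1/t)$ and an $L$-strict path joins $x$ to $z$ in time $t$, then
\[
p^n_t(x,z)\ge\exp(-tL^\kappa)\quad\text{for all }n\ge L^\kappa.
\]
\item We always have $\mcC\subset K$. If $K$ is $d$-dimensional, in particular if $\mcC$ is, then \emph{(S)} holds and \emph{(i)--(iii)} are also equivalent to $z\in\inte S_t(x)$.
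\end{enumerate}
\end{theorem}

Condition (S) cannot be weakened in (a), since no strict path starts at a point where it fails. Straight paths already give a stronger form of the main theorem of \cite{HM}.

\begin{corollary}\label{cor:hm}
Suppose that $K$ is $d$-dimensional.
\begin{enumerate}[(a)]
\item Let $G$ be the maximum of $|X_0|$ on the segment $[x,z]$. If $K$ contains the ball of radius $t(1+G)$ about $z-x$, then
\begin{equation}\label{polybound}
p_t(x,z)\ge\exp\big(-t\,(2+|x|+|z|+1/t)^\kappa\big).
\end{equation}
This applies to all small $t$ if $z-x\in\inte K$, and to all $t,x,z$ if $K=\RR^d$.
\item If $X_0(y)\in E_0$ and $y-x,\ z-y\in\inte K$, then for each $T>0$ there is $N$ such that $p_t^n(x,z)>0$ for all $t\ge T$ and $n\ge N$.
\end{enumerate}
\end{corollary}

Part (c) of the theorem suggests that under (H) alone the density is positive on the whole interior of its support. This is false, but only at countably many times.

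\begin{theorem}\label{thm:supp}
Assume \emph{(H)}. Then $p_t(x,z)>0$ if and only if some neighborhood of $z$ lies in $S_{s}(x)$ for a sequence of times $s<t$ tending to $t$. Consequently, for each $x$,
\begin{equation}\label{intsupp}
\{z:\ p_t(x,z)>0\}=\inte S_t(x)
\end{equation}
for all but countably many $t>0$. There is an equation \eqref{sde} satisfying \emph{(H)} for which \eqref{intsupp} fails at some $x$ and $t$.
\end{theorem}

The first assertion is close to the strong maximum principle and the Harnack inequality on propagation sets \cite{Bony, KoP}. The point here is the conclusion at a fixed time.

For the last result, suppose that $X_0$ has degree $m\ge2$, and let $Q$ be its homogeneous part of degree $m$. The hypothesis is
\begin{equation}\tag{Q}
\text{no proper subspace $V\supset E_0$ satisfies }Q(V)\subset V.
\end{equation}
Let $\mcA$ be the set of points that $\dot y=Q(y)+\sigma u$ can reach from $0$, in any time, with piecewise constant controls. Put $\mcR=\inte\overline{\mcA}$.

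\begin{theorem}\label{thm:lead}
Assume \emph{(Q)}. Then \emph{(H)} holds and $\mcR$ is a nonempty open cone.
\begin{enumerate}[(a)]
\item For each compact $\Gamma\subset\mcR$ there is $C$ such that
\[
p_t(x,\lambda v)\ge e^{-C\lambda^{m+1}}\,\PP_x\{\tau_{\lambda/C}>t\}
\]
for all $t>0$, $x\in\RR^d$, $v\in\Gamma$ and $\lambda\ge C(1+t^{-1/(m-1)})$. In particular, there is at most one invariant probability measure.
\item If $\mcR=\RR^d$, there is $C$ such that for all $t>0$ and $x,z\in\RR^d$
\begin{equation}\label{sharp}
p_t(x,z)\ge\exp\Big(-C\big(t+t^{-\frac{m+1}{m-1}}+|x|^{m+1}+|z|^{m+1}\big)\Big).
\end{equation}
For every $m\geq2$, neither the power of $1/t$ nor the power of $|z|$ can be replaced by a smaller number depending only on $m$.
\item We have $\mcR=\RR^d$ in each of these cases: the cone $K$ computed for the drift $Q$ is $\RR^d$; $m$ is odd; $\operatorname{div}Q=0$ and $y\cdot Q(y)=0$ for all $y$.
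\end{enumerate}
\end{theorem}

\begin{remark}
Among hypotheses on $Q$ and $\sigma$ alone, those of Theorem \ref{thm:lead} are necessary. Indeed, take $X_0=Q$ and $x=0$. If (Q) fails there is no density, and if $\mcR\ne\RR^d$ the density vanishes on the nonempty complement of $\overline\mcA$. The last two cases of (c) are classical control results \cite{JK, Bon}; we include the short proofs.
\end{remark}

\begin{remark}
We do not find the best $\kappa$, although Example \ref{ex:chain} shows that it can be exponential in $d$. Nor do we give a general test for $\mcR=\RR^d$ when $m$ is even.
\end{remark}

\section{Examples}\label{sec:ex}

The first four examples apply the results. The last three show that they are sharp.

\begin{example}
Let $\alpha_1,\epsilon>0$, and consider the model of inertial particles
\[
dx=(a_1x-\alpha_1x^2+y^2)\,dt,\qquad dy=(a_2y-\alpha_2xy)\,dt+\epsilon\,dW.
\]
Herzog and Mattingly note that their theorem is not sharp for this equation. Put $f(x)=a_1x-\alpha_1x^2$. Here $E=E_0$ is the $y$-axis and $F(x,y)=[f(x),\infty)\times\RR$, so a path is strict exactly when $\dot x>f(x)$. Let $\varphi_t$ be the flow of $f$, set equal to $-\infty$ from the blow-up time on. Then, for all $t>0$,
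\[
p_t((x,y),(x',y'))>0\quad\Longleftrightarrow\quad x'>\varphi_t(x).
\]
Necessity is the comparison principle. For sufficiency, follow $\dot x=f(x)+\eta$ with $\eta>0$ small, and move quickly up to $x'$ at the end. In the case of blow-up, wait on the way at a point below $x'$ where $f<0$.
\end{example}

\begin{example}
Let $m$ be even, and let $dw=dW$ and $dz_j=w^j\,dt$ for $1\le j\le m$. Every $\ell\in E_0^\perp$ with $\ell_m>0$ is an obstruction. Hence $E=E_0$, and $K$ and $\mcC$ are only two-dimensional, while $d=m+1$. Still (S) holds, with
\[
F=\RR\times\conv\{(v,\dots,v^m):\ v\in\RR\}.
\]
So $p_t(0,(w,z))>0$ if and only if $(w,z)/t\in\inte F$. By the classical description of the moment body, this says that the Hankel matrix $(z_{i+j})_{0\le i,j\le m/2}$, with $z_0=t$, is positive definite.
\end{example}

\begin{example}\label{ex:chain}
Let $m\ge3$ be odd and $d\ge3$, and consider
\[
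dy_1=dW,\qquad dy_{j+1}=(y_j-y_{j+1}^m)\,dt,\quad 1\le j<d.
\]
The cone $\mcC$ is the $(y_1,y_2)$-plane, because the damping hides the next direction. In contrast, $E_k$ is spanned by the first $k+1$ coordinate vectors for $k<d$. So $K=\RR^d$, and \eqref{polybound} holds everywhere. Starting from $0$, we have $\sup|y_{j+1}|\le(\sup|y_j|)^{1/m}$ on $[0,1]$. Hence
\[
\PP_0\{|y_d(1)|\ge\rho\}\le2\exp\big(-\tfrac12\rho^{2m^{d-1}}\big),
\]
and \eqref{polybound} forces $\kappa\ge2m^{d-1}$.
\end{example}

\begin{example}
The ``non-example'' of \cite{HM}, where $\mcC$ is two-dimensional, is
\[
dx=-xy\,dt+dW,\qquad dy=(x^2-yz)\,dt,\qquad dz=(y^2-z)\,dt.
\]
It is non-explosive. The leading part $Q=(-xy,\,x^2-yz,\,y^2)$ maps the first coordinate vector to the second and the second to the third, so (Q) holds. In the control system for $Q$, the coordinate $x$ is free and $\{y\ge0,\ z\ge0\}$ is invariant. A short burst of large $x$ takes $(y,z)$ from $0$ close to any $(\rho,0)$ with $\rho>0$. With $x=0$, the point $(y,z)$ then traverses a quarter circle. Thus $\mcR=\{y>0,\ z>0\}$. By Theorem \ref{thm:lead}, for every time and starting point, the density is positive far enough along each ray of this wedge.
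\end{example}

\begin{example}[Optimality of \eqref{sharp}]\label{ex:sharp}
Let $m$ be even. On $\RR^3$ take one noise direction $b=(1,1,0)$ and
\[
X_0(y)=Q(y)=|y|^{m-2}(y_2y_3,\,-2y_1y_3,\,y_1y_2).
\]
For $m=2$ this is a rigid body. We have $Q(b)=(0,0,\beta)$ with $\beta>0$, and $Q(1,1,1)$ is parallel to $(1,-2,1)$, so (Q) holds. Since $Q$ conserves energy and volume, \eqref{sharp} holds.

Start from $0$ and write $x_s=W_sb+\eta_s$. Suppose that $|W|\le\rho=ct^{-1/(m-1)}$ on $[0,t]$, and put $I=\int_0^tW_s^m\,ds\le c^{m-1}\rho$. While $|\eta|\le\rho$,
\[
|\dot\eta-W^mQ(b)|\le C\rho^{m-1}|\eta|.
\]
For small $c$, Gronwall's inequality gives $|\eta|\le2\beta I<\rho$ on $[0,t]$. The third coordinate of $x_t$ is then at least $\beta I-2Cc^{m-1}\beta I\ge0$. It is therefore negative with probability at most
\[
2e^{-\rho^2/2t}=2\exp\big(-\tfrac12c^2t^{-\frac{m+1}{m-1}}\big).
\]
So the power of $1/t$ in \eqref{sharp} is attained.

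For odd $m$ take $dy_1=dW$ and $dy_{j+1}=y_j^m\,dt$, started from $0$. This satisfies (Q). The numbers $s_j=t^{1/(m-1)}\sup_{[0,t]}|y_j|$ obey $s_{j+1}\le s_j^m$. It follows that
\[
\PP_0\{|y_d(t)|\ge1\}\le2\exp\big(-\tfrac12t^{-(m+1-2m^{1-d})/(m-1)}\big),
\]
and the power tends to $(m+1)/(m-1)$ as $d\to\infty$.

Finally, let $dx=-x^m\,dt+dW$ on $\RR$. The generator applied to $\exp(x_+^{m+1}/(m+1))$ is bounded above. Hence $P_1(0,[z,\infty))\le Ce^{-z^{m+1}/(m+1)}$ for $z>0$, and the power of $|z|$ is attained.
\end{example}

\begin{example}[An exceptional time]\label{ex:slit}
On $\RR^3\times\CC=\RR^5$ consider
\begin{gather*}
dw_1=dW^1,\qquad dw_2=dW^2,\\
da=(w_1(1-a^2)-a)\,dt,\qquad dy=((w_2+ia)y+1)\,dt.
\end{gather*}
Write vector fields in the $y$-plane as complex functions. Brackets of the noise with $X_0$ give $(1-a^2)\partial_a$ and $y$. Their brackets with $X_0$ are $Y=-(1+a^2)\partial_a+i(1-a^2)y$ and $-1$. Also $[1,X_0]=w_2+ia$ and $[1,Y]=i(1-a^2)$. So (H) holds.

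Start from $0$. Then $|a|<1$ for all time, and
\[
y(t)=\int_0^t g(s)\,e^{i\int_s^ta}\,ds,\qquad g(s)=e^{\int_s^tw_2}.
\]
The phases $\int_s^ta$ fill an interval that contains $0$ and has length at most $t$. For $t<\pi$ this gives $|\arg y(t)|\le t$. So the density vanishes where $y\in(-\infty,0)$ for $t<\pi$, and by continuity it does so at $t=\pi$.

On the other hand, $S_\pi(0)=\RR^2\times[-1,1]\times\CC$. Indeed, the initial and final values of $w_1,w_2$ can be changed with arbitrarily small effect on $(a,y)$. Up to closure we may therefore prescribe any smooth $a:[0,\pi]\to(-1,1)$ with $a(0)=0$, and any smooth $g>0$ with $g(\pi)=1$. Choose $a(\pi)$ and $\phi=\int_0^\pi a\in(-\pi,\pi)$ freely, and let $g(s)\,ds$ tend to $\rho\delta_0$. Then $y(\pi)\to\rho e^{i\phi}$. Hence \eqref{intsupp} fails at $t=\pi$.
\end{example}

\begin{example}[Parity cannot be dropped from \cite{HM}]
Consider
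\begin{align*}
dx&=-x\,dt+dW, & dy&=(x^2+1-y)\,dt,\\
dz&=(y^3-y^2z)\,dt, & dw&=(z^2+16y^2(w-w^3))\,dt.
\end{align*}
The brackets of top order of $X_0$ along $\partial_x,\partial_y,\partial_z$ are $2\partial_y,6\partial_z,2\partial_w$. If parity were ignored, the construction of $\mcC$ would give $\RR^4$. But the region $\{y\ge1,\ 0\le z\le2y\}$ is invariant, since $\dot z-2\dot y\le-y^3+2y-2<0$ when $z=2y$ and $y\ge1$. There $z^2\le4y^2$, so the intervals $[\frac12,2]$ and $[-2,-\frac12]$ are both invariant for $w$. The moments of $x$ and $y$ are bounded in time. By the Krylov--Bogoliubov theorem, each of these two disjoint closed sets carries an invariant probability measure.
\end{example}

\section{Proof of Main Results}\label{sec:proofs}

We begin with the idea behind Theorem \ref{thm:main}. Suppose that the state can be moved almost instantly along $E_k$. Moving by $v$, drifting briefly and moving back produces the velocity $X_0(y+v)$. Alternating such moves produces convex combinations, and hence very large velocities along $E_{k+1}$. The weights may depend on $y$, because we recompute them after each short step. Each of the at most $d$ stages raises the cost to a fixed power. At the last stage, an interior velocity leaves room to vary the endpoint in all $d$ directions, and this yields a density.

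Two standard facts will be used. Since the noise is additive, the solution depends continuously on the starting point and the driving path before explosion. So $S_t(x)$ is the closure of the set of points that $\dot y=X_0(y)+\sigma u$ reaches from $x$ at time $t$, with $u$ smooth or with $u$ piecewise constant. Next, under (H),
\begin{equation}\label{ck}
p^n_{s+t}(x,z)\ge\int P^n_s(x,dy)\,p^n_t(y,z)
\end{equation}
for all $x,z\in B_n$. Equality holds for almost every $z$, and Fatou's lemma gives the rest.

We now describe our controls. For a polynomial vector field $X$, equal to $X_0$ until Section \ref{sec:lead}, and a continuous disturbance $w:[0,\infty)\to\RR^r$, consider
\begin{equation}\label{ode}
\dot\zeta=X(\zeta+\sigma w)+\sigma u.
\end{equation}
A \emph{program} with parameter $\theta\in[0,1]^q$ is a finite list of instructions. The $j$th instruction applies a fixed constant control $u_j$ for a time $T_j(\theta,\zeta_0,\dots,\zeta_{j-1})\ge0$, where $\zeta_i$ is the state after $i$ instructions. The program has \emph{size} $M\ge2$ at a point $y$ if:
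\begin{itemize}
\item the number of instructions, the $|u_j|$, the $T_j$, and the Lipschitz constants of the $T_j$ (for the maximum of the distances between arguments) are at most $M$;
\item for all $\theta$ and all $w$ with $\sup|w|\le1/M$, the solution started at $y$ stays in $B_M$.
\end{itemize}
Statements about the duration or the endpoint of a program refer to all such $\theta$ and $w$. They remain true when $M$ is increased.

\begin{lemma}\label{lem:cover}
Suppose that a program with parameter $\theta\in[0,1]^d$ has size $M$ at $x$ and constant duration $T$. Suppose that, whenever $\sup|w|\le1/M$, the image of $\Psi_w(\theta)=\zeta(T)+\sigma w(T)$ contains a fixed open set $U$. Let $0<\varepsilon\le1$, and let $dy=X(y)\,ds+\varepsilon\sigma\,dW$ with $y_0=x$. Then for Borel sets $A\subset U$,
\[
\PP\Big\{y_T\in A,\ \sup_{s\le T}|y_s|<M^\kappa\Big\}\ge\exp(-M^\kappa/\varepsilon^2)\,|A|.
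\]
Here $\kappa$ depends only on $\sigma$ and on bounds for the degree and coefficients of $X$.
\end{lemma}

The proof is in the Appendix.

\subsection{The Sets of Velocities}

Separation of convex sets gives two facts. First, for every subspace $V$ and every $y$,
\begin{equation}\label{rec}
X_0(y)+K_V\subset\overline{\textstyle\bigcup_LF^L_V(y)},
\end{equation}
because a linear functional that is bounded below on the right side is an obstruction. Second, for a closed convex set $D$,
\begin{equation}\label{ball}
\dist(\cdot,D)\le\delta\text{ on }\overline B_{2\delta}(\xi)\quad\Longrightarrow\quad\overline B_\delta(\xi)\subset D.
\end{equation}

\begin{lemma}\label{lem:open}
The set $O=\{(y,\xi):\xi\in\inte F(y)\}$ is open. Each compact subset of $O$ has a neighborhood on which $\overline B_{1/L}(\xi)\subset F^L(y)$ for a single $L$.
\end{lemma}

\begin{proof}
An interior point of $F(y)$ is interior to the convex hull of finitely many points of $F(y)$, and so to some $F^L(y)$. The map $y\mapsto F^L(y)$ is continuous in the Hausdorff metric. Now use \eqref{ball} and compactness.
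\end{proof}

\begin{lemma}\label{lem:semi}
Let $V$ be one of the $E_k$. If $L\ge2$, $c\in K_V$ and $|y|,|c|\le L$, then
\[
\dist\big(X_0(y)+c,\ F_V^{L^\kappa}(y)\big)<1/L.
\]
\end{lemma}

\begin{proof}
Let $\rho(L)$ be the infimum of those $R\geq0$ for which $\dist(X_0(y)+c,F^R_V(y))<1/L$ for all such $(y,c)$. For fixed $R$ this inequality defines an open set of pairs. These sets increase with $R$, and by \eqref{rec} they cover the compact set of pairs in question. So $\rho(L)<\infty$.

By the theorems of Carath\'eodory and Tarski--Seidenberg, the set of obstructions, the cone $K_V$ and the function $\rho$ are semialgebraic. A semialgebraic function grows at most like a power at infinity \cite[Proposition 2.6.1]{BCR}. As $\rho$ is nondecreasing, $\rho(L)<L^\kappa$ for all $L\ge2$.
\end{proof}

\begin{lemma}\label{lem:alg}
We have $\mcC\subset K$, and \emph{(S)} implies \emph{(H)}.
\end{lemma}

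\begin{proof}
Let $\mcY$ be the set of polynomial fields $Y$ such that $\ell\cdot Y(y)\ge0$ whenever $\ell\in E^\perp$ and $\ell\cdot X_0$ is bounded below on $y+E$. It is a convex cone, invariant under translations by $E$, whose constant members form $K$. Let $v\in E$ and $Y\in\mcY\cup\{X_0\}$, and let $\ad^nv(Y)$, $n\ge1$, be the last nonzero bracket. Then
\[
\frac{(\pm1)^n}{n!}\ad^nv(Y)=\lim_{\lambda\to\infty}\lambda^{-n}Y(\cdot\pm\lambda v)\in\mcY.
\]
Since $K\cap(-K)=E$, induction shows that two-sided fields lie in $\mcY\cap(-\mcY)$ and one-sided fields lie in $\mcY$. Hence $\mcC\subset K$.

Next let $\mcM$ be the space of smooth fields $Y$ with $Y(y)\in\mcL(y)$ for all $y$. By Nagano's theorem \cite{Nag}, the Lie algebra of analytic fields $\RR(\partial_s+X_0)+\mcL$ on $\RR^{1+d}$ has an integral manifold through every point. A field on $\RR^d$ belongs to $\mcM$ exactly when it is tangent to all these manifolds. So $\mcM$ is a Lie algebra, stable under $[X_0,\cdot\,]$.

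Let $D_k(y)$ be the left side of (S) with $E_k$ in place of $E$. If $E_k\subset\mcM$, then $D_k(y)\subset\mcL(y)$ for all $y$. Any $\ell\perp D_k(y)$ is an obstruction for $E_k$, since $\ell\cdot X_0$ is constant on $y+E_k$. Thus $E_{k+1}\subset D_k(y)$ for all $y$, and $E_{k+1}\subset\mcM$. By induction $D_d(y)\subset\mcL(y)$, which proves the claim.
\end{proof}

\subsection{Controls of Polynomial Size}

Call a quantity \emph{tame} if it is at most $L^\kappa$. We will prove the following statement by induction on $k\le d$.

\medskip
\noindent$(\mathrm P_k)$\quad \emph{For $L\ge2$ and $v\in E_k$ with $|v|\le L$, there is a program with parameter $\theta\in[0,1]$ which, from every $y\in\overline B_L$, has tame size, lasts at most $1/L$, and ends within $1/L$ of $y+\theta v$.}
\medskip

\begin{lemma}\label{lem:step}
Assume $(\mathrm P_k)$. Let $R\ge2$ and $N\le R$, and let $v_i,e_i\in E_k\cap\overline B_R$ for $1\le i\le N$. For $0<h\le R^{-\kappa}$ there is a program with parameter $a\in[0,1]^N$ which, from every $y\in\overline B_R$, has size $h^{-\kappa}$, lasts between $h\sum a_i$ and $h\sum a_i+h^{3/2}$, and ends within $h^{3/2}$ of
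\[
y+h\sum_{i=1}^Na_i\big(X_0(y+v_i)+e_i\big).
\]
\end{lemma}

\begin{proof}
Use the translations of $(\mathrm P_k)$ with $L=h^{-2}$, and take the size to be at least $h^{-2}$, so that $|w|\le h^2$. For $i=1,\dots,N$ run the following block: translate by $v_i$, apply the control $0$ for time $ha_i$, translate by $-v_i$, and translate by $a_i\cdot he_i$, using $a_i$ as the parameter.

Let $G$ be a fixed power of $R$ that bounds $R$, and bounds $|X_0|$ and $|DX_0|$ on $B_{4R}$. Suppose that block $i$ starts at $y'$ with $|y'-y|\le1$. The free motion stays within $O(Gh)$ of $y'+v_i$, so the block ends at
\[
y'+ha_i\big(X_0(y'+v_i)+e_i\big)+O(G^2h^2).
\]
By induction, every block starts within $O(NGh)\le1$ of $y$. Replacing each $y'$ by $y$ inside $X_0$, we obtain a total error $O(N^2G^2h^2)$. The translations take a total time of at most $3Nh^2$. Both quantities are at most $h^{3/2}$ when $h\le R^{-\kappa}$.
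\end{proof}

\begin{lemma}\label{lem:trans}
$(\mathrm P_k)$ holds for all $k\le d$.
\end{lemma}

\begin{proof}
For $k=0$, write $v=\sigma u$ with $|u|=O(L)$, and apply the control $u/h$ for time $\theta h$. If $h=L^{-\kappa}$, the drift contributes at most $1/L$.

Assume $(\mathrm P_k)$, and let $v\in E_{k+1}$ with $|v|\le L$. Put $\Lambda=2L(1+\sup_{B_{3L}}|X_0|)$. Since $\Lambda v\in K_{E_k}$, Lemma \ref{lem:semi} gives a tame $R_0$ such that $X_0(y)+\Lambda v$ is within $1/2$ of $F^{R_0}_{E_k}(y)$ for all $|y|\le4L$. At each point of a cubic grid in $\overline B_{4L}$, write an approximating vector as a convex combination of $d+1$ terms. If the mesh is a sufficiently high power of $1/L$, the same combination has error at most $1$ on the adjacent cubes. Glue these combinations with the piecewise multilinear partition of unity of the grid.

This produces a tame number of vectors $v_i,e_i\in E_k$ of tame norm, and functions $a_i:\RR^d\to[0,1]$ with tame Lipschitz constants, such that on $\overline B_{3L}$
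\[
\sum_ia_i(y)=1,\qquad\Big|\sum_ia_i(y)\big(X_0(y+v_i)+e_i\big)-X_0(y)-\Lambda v\Big|\le1.
\]
Let $h=1/J$, where $J\ge4L^2$ is a tame integer large enough for Lemma \ref{lem:step}. Run the program of that lemma $J$ times, each time with the weights $\theta a_i(y)/\Lambda$, where $y$ is the current state. One run lasts at most $h/\Lambda+h^{3/2}\le h/L$. It moves the state by $h\theta v$, with an error of at most
\[
h(1+|X_0(y)|)/\Lambda+h^{3/2}\le h/L.
\]
So every run starts in $\overline B_{3L}$, and the total duration and the total error are at most $1/L$. The new times $T_j$ are compositions of two maps with tame Lipschitz constants, so the size is tame.
\end{proof}

\subsection{Strict Positivity}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(b)]
We first treat one short step. Let $|y|\le L$ and $\overline B_{1/L}(\xi)\subset F^L(y)$. We claim that, for $h\le L^{-\kappa_1}$ with $\kappa_1$ large and for $\delta=h^{5/4}$,
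\begin{equation}\label{onestep}
p^n_h(x',z')\ge\exp(-h^{-\kappa})\quad\text{if }x'\in B_\delta(y),\ z'\in B_{2\delta}(y+h\xi),\ n\ge h^{-\kappa}.
\end{equation}
Let $b_1,\dots,b_d$ be the standard basis, and write convex combinations
\[
\xi\pm b_j/L=\sum_{i=0}^d\alpha^\pm_{ij}\big(X_0(y+v^\pm_{ij})+e^\pm_{ij}\big),\qquad v^\pm_{ij},e^\pm_{ij}\in E\cap\overline B_L.
\]
For $\theta\in[0,1]^d$, run the program of Lemma \ref{lem:step} from $x'$ with these $2d(d+1)$ pairs of vectors and the weights
\[
(1-h^{1/2})\,\theta_j\alpha_{ij}^+/d,\qquad(1-h^{1/2})(1-\theta_j)\alpha^-_{ij}/d.
\]
The weights sum to $1-h^{1/2}$, so the duration lies in $[h-h^{3/2},h]$. Add a last instruction with control $0$ and time $(h-\sum T_j)_+$. The duration is now exactly $h$, and the size is still a power of $1/h$.

Define the affine map
\[
A(\theta)=y+h\xi+\frac h{dL}\sum_{j=1}^d(2\theta_j-1)b_j.
\]
Then $|\Psi_w(\theta)-A(\theta)|$ is at most $\delta$ plus a tame multiple of $h^{3/2}$. For large $\kappa_1$ this is at most $2\delta$, and also $4\delta\le h/(dL)$. So for $z'\in B_{2\delta}(y+h\xi)$, the continuous map
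\[
\theta\mapsto A^{-1}\big(z'+A(\theta)-\Psi_w(\theta)\big)
\]
sends the cube into itself. By Brouwer's theorem it has a fixed point, and there $\Psi_w(\theta)=z'$. Lemma \ref{lem:cover} with $\varepsilon=1$, and continuity of the density, give \eqref{onestep}.

Now let $\gamma$ be $L$-strict. Put $J=\lceil tL^{\kappa_1}\rceil$ and $h=t/J$. Since $t\ge1/L$, we have $\frac12L^{-\kappa_1}\le h\le L^{-\kappa_1}$. The points $y_j=\gamma(jh)$ satisfy
\[
|y_{j+1}-y_j-h\dot\gamma(jh)|\le Lh^2\le\delta.
\]
So the bound \eqref{onestep} holds on $B_\delta(y_j)\times B_\delta(y_{j+1})$. By \eqref{ck},
\[
p^n_t(x,z)\ge\exp(-Jh^{-\kappa})\,|B_\delta|^{J-1}.
\]
Since $J=t/h$ and $1/h$ is tame, this is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(a) and (c)]
Lemma \ref{lem:alg} gives (H) and $\mcC\subset K$. Clearly (ii) implies (i).

Assume (iii). Approximate each piece of the path in $C^1$ by a polynomial path with the same endpoints. By Lemma \ref{lem:open}, a close approximation is $L$-strict for all large $L$. Part (b), continuity and \eqref{ck} now give (ii).

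For the converse, we first show that the endpoints of strict paths of duration $s$ from $x$ come arbitrarily close to every point of $S_s(x)$. The set $O$ is open and has nonempty convex fibers. A partition of unity therefore gives a smooth field $Z$ with $Z(y)\in\inte F(y)$ for all $y$. Take a trajectory on $[0,s]$ with smooth control $u$. For $0<\eta<1$, the solution of
\[
\dot\gamma=(1-\eta)(X_0(\gamma)+\sigma u)+\eta Z(\gamma),\qquad\gamma(0)=x,
\]
is strict. It converges to the given trajectory as $\eta\to0$, as needed.

Assume (i), and put $y=z-hZ(z)$. For small $h$ we have $y\in S_{t-h}(x)$, by continuity of the density. Also, by Lemma \ref{lem:open}, the segment from $y$ to $z$, traversed in time $h$, is strict. Fix such an $h$. The segment stays strict when $y$ is moved slightly, so we may take $y$ to be the endpoint of a strict path of duration $t-h$. This proves (iii).

Finally, let $K$ be $d$-dimensional. A convex set has the same interior as its closure, so \eqref{rec} gives $X_0(y)+\inte K\subset\inte F(y)$. Thus (S) holds. Clearly (i) implies $z\in\inte S_t(x)$.

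Conversely, let $z\in\inte S_t(x)$. Then $z-c\in S_t(x)$ for some $c\in\inte K$. So there is a strict path $\gamma$ from $x$ with $z-\gamma(t)\in\inte K$. For small $h$,
\[
z-\gamma(t-h)-hX_0(y)\in\inte K\quad\text{for all }y\in[\gamma(t-h),z].
\]
Following $\gamma$ until time $t-h$, and then this segment, gives (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hm}]
For (a), put $L=2+|x|+|z|+1/t$ and $\xi=(z-x)/t$. For $y\in[x,z]$, every point of $\overline B_1(\xi)$ has the form $X_0(y)+c$ with $c\in K$ of tame norm. By Lemma \ref{lem:semi} and \eqref{ball}, $\overline B_{1/2}(\xi)\subset F^{L^\kappa}(y)$. The straight path is thus $L^\kappa$-strict, and Theorem \ref{thm:main}\,(b) applies.

For (b), use (a) and Theorem \ref{thm:main}\,(a) to find $s<T/2$, $N$, and a ball $U\subset B_N$ about $y$ on which $p^N_s(x,\cdot)$ and $p_s^N(\cdot,z)$ are positive. A constant control holds $y$ fixed. So for each $t\ge T$ we have $P^N_{t-2s}(y',U)>0$ for all $y'$ near $y$. Now \eqref{ck} gives $p^N_t(x,z)>0$.
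\end{proof}

\subsection{Positivity and the Support}

\begin{proof}[Proof of Theorem \ref{thm:supp}]
If $p_t(x,z)>0$, the stated condition follows from continuity. Conversely, suppose that $U=B_{2\rho}(z)\subset S_{t-h}(x)$ for arbitrarily small $h>0$. Take such an $h$ small enough, and let $\Omega_0$ be the event that $\sup_{[0,h]}|W|$ is small enough. On $\Omega_0$, the inverse of the time-$h$ flow of \eqref{sde} maps $B_\rho(z)$ diffeomorphically into $U$, with Jacobian at least $1/2$. Hence
\[
\int_UP_h(y,A)\,dy\ge\tfrac12\PP(\Omega_0)\,|A|\quad\text{for Borel }A\subset B_\rho(z).
\]
Shrinking $A$ to $z$ gives $\int_Up_h(y,z)\,dy>0$. So $p_h(\cdot,z)$ is positive on a nonempty open subset of $S_{t-h}(x)$, and \eqref{ck} gives $p_t(x,z)>0$.

For each ball $U$ with rational center and radius, let $I_U=\{s>0:U\subset S_s(x)\}$. If \eqref{intsupp} fails at $t$, then by what we have just proved, $t$ is a point of some $I_U$ that is isolated from the left in $I_U$. A subset of $\RR$ has only countably many such points. The last assertion is Example \ref{ex:slit}.
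\end{proof}

\subsection{The Leading Part of the Drift}\label{sec:lead}

We use Krener's theorem \cite{Kre} in the following form. Suppose that a family of smooth fields on $\RR^n$ is bracket generating, and let $U$ be a neighborhood of a point $q$. Then there are fields $Y_1,\dots,Y_n$ in the family, and positive times, at which the map
\[
(t_1,\dots,t_n)\mapsto e^{t_nY_n}\circ\cdots\circ e^{t_1Y_1}(q)
\]
is a local diffeomorphism with value in $U$.

\begin{proof}[Proof of Theorem \ref{thm:lead}]
If $v\in\mcL$ is constant, then $\ad^mv(X_0)=m!\,Q(v)\in\mcL$. By (Q), $\mcL$ contains all constant fields. So (H) holds, and the same argument applies to the drifts $\pm Q$. Krener's theorem shows that $\mcR\ne\emptyset$. If $y(s)$ is a trajectory of $\dot y=Q(y)+\sigma u$, then so is $\lambda y(\lambda^{m-1}s)$ for $\lambda>0$. Hence $\mcR$ is a cone.

\smallskip
(a) Let $v\in\mcR$. Apply Krener's theorem at $(0,v)\in\RR^{1+d}$ to the fields $\partial_s-Q-\sigma u$, with the neighborhood $\RR\times\mcR$. We obtain a local diffeomorphism
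\[
\mathbf t=(t_1,\dots,t_{d+1})\mapsto\Big(\sum t_j,\ \Theta_{\mathbf t}^{-1}(v)\Big),
\]
where $\Theta_{\mathbf t}$ is a composition of forward flows with constant controls. Its image is open, and $\mcA$ is dense in $\mcR$. So we can choose $\mathbf t^0$ in its domain with $y=\Theta_{\mathbf t^0}^{-1}(v)\in\mcA$. Differentiate the identity $\Theta_{\mathbf t}(\Theta_{\mathbf t}^{-1}(v))=v$. This shows that $\mathbf t\mapsto\Theta_{\mathbf t}(y)$, restricted to the hyperplane $\sum t_j=\sum t_j^0$, is a local diffeomorphism at $\mathbf t^0$ with value $v$.

Consider the program that waits at $0$, steers $0$ to $y$, and then applies $\Theta_{\mathbf t}$, where $\mathbf t$ ranges affinely over a small cube about $\mathbf t^0$ in that hyperplane. Its duration $T$ is constant, and can be any sufficiently large number. For $X=Q$, $x=0$ and $w=0$, its endpoint map embeds the cube, with $v$ in the interior of the image. By Brouwer's theorem, every uniformly close continuous map covers a fixed neighborhood $U_v$ of $v$. Cover $\Gamma$ by finitely many $U_v$, and choose a common $T$.

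The rescaled process $y_s=\lambda^{-1}x_{\lambda^{1-m}s}$ solves
\[
dy=X^\lambda(y)\,ds+\varepsilon\sigma\,d\widetilde W,\qquad X^\lambda(y)=\lambda^{-m}X_0(\lambda y),\qquad\varepsilon=\lambda^{-(m+1)/2}.
\]
The coefficients of $X^\lambda$ converge to those of $Q$ as $\lambda\to\infty$. So Lemma \ref{lem:cover} applies to each of our programs, with one $M$, for all large $\lambda$ and all starting points near $0$. Undoing the scaling and absorbing the factor $\lambda^{-d}$, we find $C\ge1$ such that
\begin{equation}\label{scaled}
p_{T\lambda^{1-m}}(x,\lambda v)\ge e^{-C\lambda^{m+1}}\quad\text{for }\lambda\ge C,\ |x|\le\lambda/C,\ v\in\Gamma.
\end{equation}
Enlarge $C$ so that $T\lambda^{1-m}<t$ in the range of (a). The bound in (a) then follows from \eqref{ck} and \eqref{scaled}.

Take $\Gamma$ to be a closed ball. For all large $\lambda$, an invariant probability measure $\mu=\mu P_1$ dominates a positive multiple of Lebesgue measure on $\lambda\Gamma$. So no two invariant probability measures are mutually singular, and there is at most one.

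\smallskip
(b) Use \eqref{scaled} with $\Gamma=\overline B_1$. Put $\alpha=(m+1)/(m-1)$, $s_0=TC^{1-m}$, and
\[
\lambda=\max\big\{C(1+|x|+|z|),\ (3T/t)^{1/(m-1)}\big\},\qquad s=T\lambda^{1-m}\le t/3.
\]
Then $p_s(x,\cdot)$ and $p_s(\cdot,z)$ are at least $e^{-C\lambda^{m+1}}$ on $B_1$. Cut the remaining time $t-2s$ into $J=\lceil(t-2s)/s_0\rceil$ equal pieces. Their length $h$ lies between $\min(t/3,s_0/2)$ and $s_0$. So \eqref{scaled} gives $p_h\ge\exp(-C'(1+t^{-\alpha}))$ on $B_1\times B_1$. Since $J(1+t^{-\alpha})=O(t+t^{-\alpha})$, the bound \eqref{sharp} follows from \eqref{ck}. Optimality was shown in Example \ref{ex:sharp}.

\smallskip
(c) If $K=\RR^d$ for the drift $Q$, Corollary \ref{cor:hm} gives full support, and so $\overline\mcA=\RR^d$.

Let $m$ be odd, and compute $E$ for the drift $Q$. If $\ell$ is an obstruction for $E$ and $v\in E$, then $\lambda\mapsto\ell\cdot Q(y+\lambda v)$ is bounded below for some $y$. Its coefficient $\ell\cdot Q(v)$ of $\lambda^m$ must vanish. Thus $Q(E)\subset E$, and (Q) gives $K=E=\RR^d$.

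In the last case, let $f$ be the indicator function of $\overline\mcA$. This set is invariant under translations by $E_0$ and forward invariant under the flow of $Q$. The flow preserves Lebesgue measure and each ball $B_\rho$, so it preserves $f$ almost everywhere. Hence $Q,X_1,\dots,X_r$, and all their brackets, annihilate $f$ as a distribution. The span of these fields contains all constant fields, so $f$ is constant almost everywhere. As $\mcR\ne\emptyset$, the closed set $\overline\mcA$ has full measure, and it equals $\RR^d$.
\end{proof}

\section*{Appendix}

It remains to prove Lemma \ref{lem:cover}. No covariance matrix is needed, because a lower bound on the density requires only a covering property and an \emph{upper} bound on the Lipschitz constant of $\Psi_w$.

\begin{proof}[Proof of Lemma \ref{lem:cover}]
Let $G$ be a fixed power of $M$ that bounds the speed in \eqref{ode} and bounds $|DX|$ on $B_{M+|\sigma|}$. Fix $w$ with $\sup|w|\le1/M$, and compare the runs with parameters $\theta$ and $\theta'$. Let $s_j,s_j'$ be their switching times and $\zeta_j,\zeta_j'$ their states at those times. Put
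\[
D_j=\max\Big\{|\theta-\theta'|,\ \max_{i\le j}|s_i-s_i'|,\ \max_{i\le j}|\zeta_i-\zeta_i'|\Big\}.
\]
Then $D_0=|\theta-\theta'|$ and $|s_j-s_j'|\le(1+M)D_{j-1}$. On the intersection of $[s_{j-1},s_j]$ and $[s'_{j-1},s'_j]$, the two runs solve the same differential equation. The symmetric difference of these intervals has length at most $(2+M)D_{j-1}$. By Gronwall's inequality,
\[
|\zeta_j-\zeta_j'|\le e^{GM}\big(1+G(2+M)\big)D_{j-1}.
\]
There are at most $M$ instructions, so $\Psi_w$ has Lipschitz constant at most $\Lambda=\exp(M^\kappa)$. Its image contains $A$, and therefore
\[
|\Psi_w^{-1}(A)|\ge\Lambda^{-d}|A|.
\]

Now fix $\theta$. Run the program with $w$ equal to $\varepsilon W$, stopped when $|W|$ first reaches $1/M$. The switching times are stopping times, and the control $u$ is adapted and bounded. By Girsanov's theorem, $W+\varepsilon^{-1}\int_0^\cdot u\,ds$ is a Brownian motion under the measure with density
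\[
\exp\Big(-\frac1\varepsilon\int_0^Tu\cdot dW-\frac1{2\varepsilon^2}\int_0^T|u|^2\,ds\Big).
\]
Let $\Omega_0=\{\sup_{[0,T]}|W|<1/M\}$. On $\Omega_0$, the solution driven by the new Brownian motion is $\zeta+\varepsilon\sigma W$. It stays in $B_{M+|\sigma|}$ and ends at $\Psi_w(\theta)$. Also on $\Omega_0$, the stochastic integral is a sum of at most $M$ terms of modulus at most $2$. Since $T\le M^2$, the Girsanov density is at least $e^{-M^4/\varepsilon^2}$ there.

The probability in the lemma is therefore at least
\[
e^{-M^4/\varepsilon^2}\,\PP\big(\Omega_0\cap\{\Psi_w(\theta)\in A\}\big)
\]
for every $\theta$. Integrating over $\theta\in[0,1]^d$ gives the lower bound
\[
e^{-M^4/\varepsilon^2}\,\PP(\Omega_0)\,\Lambda^{-d}\,|A|.
\]
The Brownian small ball estimate $\PP(\Omega_0)\ge\exp(-C(1+TM^2))$ completes the proof.
\end{proof}

\end{document}
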